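# Stretched-exponential lifetime of the statistical equilibria of an effective dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** At low energy, particles on a circle with a repulsive cosine interaction form two clusters, which have been interpreted as a statistical equilibrium of an averaged Hamiltonian. We prove that such equilibria are metastable states of the exact dynamics. At energy of order $\varepsilon^2$ per particle, and for almost every value of the clustering parameter, a Gibbs ensemble constrained by two wave actions keeps its one-particle distribution and its wave amplitudes up to times $\exp(\varepsilon^{-a})$, for any $a<1/10$. One or both collective modes may be excited. The estimate is uniform in the number of particles $N\ge 1/\varepsilon$ and survives the Vlasov limit.

---

Systems with long-range forces often remain in organized states that differ from thermal equilibrium. Galaxies, large vortices in two-dimensional flows and nonlinear plasma waves are familiar examples. One possible explanation is that a fast motion carries an almost conserved quantity, at a fixed value of which the other degrees of freedom equilibrate. To complete such an explanation, one must show that this quantity is conserved for a very long time, even when the number of particles is large.

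The bicluster of the repulsive Hamiltonian Mean Field (HMF) model [1,2] is a simple test case. Barré, Bouchet, Dauxois and Ruffo [3,4] averaged formally over its fast oscillations, and identified it with a statistical equilibrium of the resulting effective Hamiltonian. Leyvraz, Firpo and Ruffo [5] reached a similar picture. They also discussed exponentially accurate averaging for one particle in a prescribed field, and left its relevance to $N$ particles open. The fast oscillations were studied again in Ref. [6]. To our knowledge, no bound on the lifetime has been proved.

General theorems do not provide one. Homogenization [7] covers times of order $1/\varepsilon$ at fixed $N$. Exponential averaging [8,9] requires every slow variable to stay slow, which energy conservation guarantees here only if $N\varepsilon^2\ll1$. With two variable frequencies, it also requires resonances to be avoided. The $N$-uniform estimates of Carati and Maiocchi [10] use the invariant Gibbs measure, for which the bicluster is exceedingly rare. The estimates of Caglioti and Rousset [11] concern stationary Vlasov states and times that are a power of $N$.

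We prove in this letter a lower bound on the lifetime that exceeds every power of $1/\varepsilon$, uniformly in $N$. We use the modulated Fourier expansions of Cohen, Hairer and Lubich [12], Kruskal's loop invariants [13], and restricted ensembles in the sense of Penrose and Lebowitz [14]. The main difficulty is to keep every particle away from resonance with the waves. This is achieved by a barrier in velocity, in the spirit of Ref. [15], for a field that is now self-consistent.

The Hamiltonian of the model is

$$H=\sum_{i=1}^N\frac{p_i^2}{2}+\frac1{2N}\sum_{i,j=1}^N\cos(\theta_i-\theta_j).\tag{1}$$

Let $\langle\cdot\rangle$ be the average over particles, $\mathbf n_i=(\cos\theta_i,\sin\theta_i)$ and $\mathbf t_i=(-\sin\theta_i,\cos\theta_i)$. With $\mathbf M=\langle\mathbf n\rangle$ and $G=\langle\mathbf t\otimes\mathbf t\rangle$, the equations of motion give

$$\dot p_i=-\mathbf M\cdot\mathbf t_i,\qquad \dot{\mathbf M}=\langle p\,\mathbf t\rangle,\qquad \ddot{\mathbf M}+G\mathbf M=-\langle p^2\mathbf n\rangle.\tag{2}$$

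Write $M_2=\langle e^{2\mathrm i\theta}\rangle=me^{2\mathrm i\psi}$. The eigenvalues of $G$ are $\omega_\pm^2=(1\pm m)/2$. For $0<m<1$, we denote components in its eigenbasis by subscripts $\pm$, and define the bare wave actions and the slow velocities

$$J^0_\pm=\frac{M_\pm^2+\dot M_\pm^2/\omega_\pm^2}{2\varepsilon^2\omega_\pm},\qquad w_i=\frac{p_i-\mathbf t_i\cdot G^{-1}\dot{\mathbf M}}{\varepsilon}.\tag{3}$$

With $\omega=(\omega_+,\omega_-)$, one has exactly

$$h\equiv\frac{H}{N\varepsilon^2}=\frac12\langle w^2\rangle+\omega(m)\cdot J^0.\tag{4}$$

Freezing $J^0$ at a value $P=(P_+,P_-)$, with $P_\pm\ge0$, gives the effective Hamiltonian of Ref. [3], with potential $V(m)=P\cdot\omega(m)$. Its free energy at inverse temperature $\beta>0$ is

$$\Phi(m)=\Sigma(m)+\beta V(m),\qquad \Sigma(m)=\sup_\kappa\,[\kappa m-\ln I_0(\kappa)],\tag{5}$$

where $I_n$ denotes the modified Bessel functions. We consider a stable, nonresonant equilibrium $m_*\in(0,1)$:

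$$\Phi'(m_*)=0,\qquad \Phi''(m_*)>0,\qquad |k\cdot\omega(m_*)|\ge c_0|k|^{-\tau}\quad(k\in\mathbb Z^2\setminus\{0\}),\tag{6}$$

with $c_0>0$ and $\tau\ge1$. For integer vectors and for actions, $|\cdot|$ is the $\ell^1$ norm. The associated one-particle probability density is

$$f_*(\theta,w)\propto\exp(\kappa\cos2\theta-\beta w^2/2),\qquad \kappa=\Sigma'(m_*)=-\beta V'(m_*).$$

We check at the end that (6) holds at almost every point of the equilibrium curve of Ref. [3], and also with both modes excited.

The actions $J^0$ are not accurate enough for our purpose, and we refine them by a time filter. Fix $0<a<1/(5+5\tau)$ and a large constant $A\ge40$, and set

$$K=\lceil3\varepsilon^{-a}\rceil,\quad L_1=AK^{1+\tau},\quad L_2=AKL_1,\quad \delta=1/L_1,\quad \eta=e^{-K/2}.\tag{7}$$

Constants $C,c$ never depend on $N$ or $\varepsilon$, and all limits are for $\varepsilon\to0$, uniformly in $N\ge1/\varepsilon$. Since $K^2\le L_1$, our choice of $a$ gives

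$$\varepsilon\,(L_1^5+L_2^3+L_1^2L_2^2)\ln^2K\to0.\tag{8}$$

We work in the following set of states $z=(\theta,p)$:

$$\mathcal G=\Big\{h\le1+\beta^{-1}+V(m_*),\quad |m-m_*|\le\delta,\quad \max_i|p_i|\le1/L_1\Big\}.\tag{9}$$

Two time windows will be used. The *short window* has $L=L_1$ and frequency vector $\Omega=\omega(m)$. The *long window* has $L=L_2$ and $\Omega=(\omega(m),\sigma)$, with $\sigma=1/(2L_1)$. In both, $m$ is evaluated at $z$. For a function $x(t)$ along the trajectory starting from $z$, put

$$x^{[k]}=\int_{-L/4}^{L/4}\chi(t)\,e^{-\mathrm ik\cdot\Omega t}x(t)\,dt,\qquad \chi(t)=\frac{\sin(10Kt/L)}{\pi t}\,e^{-16Kt^2/L^2}.\tag{10}$$

Using the short window and the lifted displacements $\vartheta_i(t)=\theta_i(t)-\theta_i(0)$, we define the real functions

$$J_\pm(z)=\varepsilon^{-2}\sum_{|k|\le K}\mathrm ik_\pm\big\langle\vartheta^{[k]}\,\overline{p^{[k]}}\big\rangle.\tag{11}$$

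We shall see that $J-J^0\to0$ on $\mathcal G$. The Gibbs ensemble with actions pinned at $P$ is

$$d\nu=Z^{-1}\mathbf 1_{\mathcal G}\,e^{-N\Psi}dz,\qquad \Psi=\beta h+(\beta+1)|J-P|.\tag{12}$$

Let $\mu$ be $\nu$ conditioned on $\max_i|p_i|\le1/L_2$. This cutoff is far in the tail, since typical velocities are of order $\varepsilon$. Let $\mu^0$ be defined in the same way, with $J^0$ in place of $J$.

**Theorem.** *Assume (6), and let $0<a<1/(5+5\tau)$. Let $u(\theta,w)$ be a 1-Lipschitz function with $|u|\le1$. For all small enough $\varepsilon$ and every $N\ge1/\varepsilon$, the exact dynamics (1) satisfies*

$$|m-m_*|+|J^0-P|+\Big|\langle u(\theta-\psi,w)\rangle-\int uf_*\Big|\le C\varepsilon^{(1+\tau)a}\quad\text{for all }0\le t\le\exp(\varepsilon^{-a}),\tag{13}$$

*except for initial conditions of $\mu$-probability at most $\exp(-\varepsilon^{-1/2}-N\eta)$. The same holds for $\mu^0$ if, in addition, $N\le\varepsilon^{-b}$ for a fixed $b<3-6(1+\tau)a$.*

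The proof has three parts. We first describe the motion over one window, then construct the invariants, and finally use statistical mechanics to keep the trajectory in $\mathcal G$.

Let us start with the motion over one window, from a state $z\in\mathcal G$. For $0<|k|\le2K$, condition (6) gives

$$|k\cdot\omega(m)|\ge c_0(2K)^{-\tau}-CK\delta\ge30K/L_1,$$

once $A$ is large. Since $2K\sigma=K/L_1$ and $\sigma\ge20K/L_2$, both windows satisfy

$$|k\cdot\Omega|\ge20K/L\qquad(0<|k|\le2K).\tag{14}$$

Energy conservation bounds $|\mathbf M|$, $|\dot{\mathbf M}|$, $|\dot p_i|$ and $\langle p^2\rangle^{1/2}$ by $C\varepsilon$ at all times. In particular $|p_i(t)|\le2/L_1$ for $|t|\le L$.

Choose any set $S$ of particles with $|p_i(0)|\le1/L$. With $G_0=G(0)$, Eq. (2) becomes

$$\ddot{\mathbf M}+G_0\mathbf M=\mathbf F+\mathbf r,\qquad \mathbf F=\frac1N\sum_{i\in S}\Big\{\big[\mathbf t_i(0)\otimes\mathbf t_i(0)-\mathbf t_i\otimes\mathbf t_i\big]\mathbf M-p_i^2\mathbf n_i\Big\}.\tag{15}$$

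The remainder $\mathbf r$ is the same sum over $i\notin S$, so $|\mathbf r|\le C(1-|S|/N)L_1^{-2}$. In the long window we may also follow one *probe*, that is, a particle outside $S$ with $|p_i(0)-\sigma|\le1/L$.

For the particles of $S$ and the probe, write

$$p_i=p_i(0)+q_i,\qquad \theta_i=\theta_i(0)+p_i(0)t+\xi_i.$$

In the eigenbasis of $G_0$, introduce amplitudes by variation of constants:

$$M_\pm=\varepsilon(\alpha_\pm\cos\omega_\pm t+\alpha'_\pm\sin\omega_\pm t),\qquad (\dot\alpha_\pm,\dot\alpha'_\pm)=\frac{F_\pm+r_\pm}{\varepsilon\omega_\pm}(-\sin\omega_\pm t,\cos\omega_\pm t).$$

The other equations are $\dot\xi_i=q_i$ and $\dot q_i=-\mathbf M\cdot\mathbf t_i$. For a constant $B\ge1$ to be chosen, the variables

$$y=\Big(\alpha,\ \alpha',\ \frac{q_i}{B\varepsilon L},\ \frac{\xi_i}{B^2\varepsilon L^2}\Big)\quad\text{obey}\quad \dot y=g(\Omega t,t,y)+O(|\mathbf r|/\varepsilon)\tag{16}$$

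in the maximum norm. The function $g(\phi,t,y)$ is obtained by dropping $\mathbf r$, replacing $\omega_\pm t$ by $\phi_\pm$, and writing the probe angle as $\theta_i(0)+\phi_3+(p_i(0)-\sigma)t+\xi_i$. The energy bounds give $|y(t)|\le C_0-1$ for $|t|\le L$, with $C_0$ independent of $B$.

Consider the Banach algebra $\mathcal A$ of series

$$Y(\phi,t)=\sum_kY^k(t)e^{\mathrm ik\cdot\phi}=\sum_{k,\,n\ge0}Y_{k,n}t^ne^{\mathrm ik\cdot\phi},\qquad \|Y\|=\sum_{k,n}|Y_{k,n}|e^{|k|}L^n.$$

For vectors we take the largest norm of a component. On the ball $\|Y\|\le C_0$, both the norm and the Lipschitz constant of $g$ are at most

$$\frac{C}{BL}+C_B\,\varepsilon L^2\le\frac1{2L}.\tag{17}$$

To see this, note that $\|e^{\mathrm iX}-1\|\le\|X\|e^{\|X\|}$. The sines and cosines of the particle angles therefore have bounded norms, and the equations for $q_i$ and $\xi_i$ give the first term. The bracket in (15) has norm at most $C(|p_i(0)|L+\|\xi_i\|)$, whose average is at most $C_B\varepsilon L^2$. The average of $\|p_i\|^2$ over $S$ is at most $C_B\varepsilon^2L^2$. Hence $\|\mathbf F\|/\varepsilon\le C_B\varepsilon L^2$, and differentiating with respect to the scaled variables gives the same bound. The inequality in (17) follows from (8), by taking $B$ large and then $\varepsilon$ small.

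Let $\Pi$ retain the terms with $|k|\le K$ and $n\le K$. For real $\phi$ and $|t|\le L/3$, one has $|Y-\Pi Y|\le e^{-K}\|Y\|$. On polynomials of degree at most $K$, the operator $\partial_t$ has norm at most $K/L$. By (14), $\mathrm ik\cdot\Omega+\partial_t$ thus has an inverse of norm at most $L/(19K)$ on these polynomials when $0<|k|\le K$. For $k=0$ we integrate in $t$. Subtracting the value at $(\phi,t)=(0,0)$, we obtain a right inverse of

$$D=\Omega\cdot\partial_\phi+\partial_t$$

on the range of $\Pi$, with $\|D^{-1}\Pi\|\le L$.

By (17), the map $Y\mapsto y(0)+D^{-1}\Pi g(\cdot,\cdot,Y)$ is a contraction of the ball. Its fixed point is real and has Fourier degree at most $K$. Only its probe components depend on $\phi_3$, because the iteration preserves this property. The bound (17) also holds pointwise, as one sees by taking constant $Y$. Gronwall's inequality then yields, for $|t|\le L/3$ and real $\phi$,

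$$DY=g(\phi,t,Y)+O(e^{-K}/L),\qquad |y(t)-Y(\Omega t,t)|\le C\Big(e^{-K}+\frac L\varepsilon\sup|\mathbf r|\Big).\tag{18}$$

We denote by $\mathcal M,\Theta_i,U_i,\Xi_i,Q_i$ the expansions of $\mathbf M,\theta_i,p_i,\xi_i,q_i$ obtained in this way. They satisfy $\|\Xi_i\|\le C\varepsilon L^2$ and $\|Q_i\|\le C\varepsilon L$.

The filter (10) recovers the coefficients of such expansions. Suppose that $X\in\mathcal A$ and $|x(t)-X(\Omega t,t)|\le\zeta$ for $|t|\le L/3$. If $|k|\le K$, $|t_0|\le1$ and $|\Omega'-\Omega|_\infty\le1/L$, then

$$\int_{-L/4}^{L/4}\chi(t)e^{-\mathrm ik\cdot\Omega't}x(t_0+t)\,dt=e^{\mathrm ik\cdot\Omega t_0}X^k(t_0)+O\big((\zeta+e^{-K}\|X\|)\ln K\big).\tag{19}$$

Indeed $\int|\chi|\le C\ln K$, so we may replace $x$ by its expansion and discard the modes $|k'|>K$. The remaining terms are principal value integrals of

$$\frac{e^{\mathrm i\lambda t-16Kt^2/L^2}}{2\pi\mathrm it}X^{k'}(t_0+t),\qquad \lambda=k'\cdot\Omega-k\cdot\Omega'\pm10K/L.$$

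By (14), $|\lambda|\ge8K/L$. For $\lambda>0$, close the contour along $t=(L/4)e^{\mathrm is}$, $0\le s\le\pi$. On this arc the exponential has modulus at most $\exp(-K\cos2s-2K\sin s)\le e^{-K}$. For $\lambda<0$, use the lower arc. Each integral is thus $\frac12\operatorname{sgn}(\lambda)X^{k'}(t_0)$, up to $e^{-K}\sup_{|t|\le L}|X^{k'}|$. The two values of $\lambda$ have opposite signs if $k'=k$, and the same sign otherwise. Summing over $k'$ proves (19).

We can now construct the invariants. Let $\oint$ denote the average over $\phi$, let $\partial_j=\partial/\partial\phi_j$, and put $\mathcal I_{ij}(t)=\oint U_i\,\partial_j\Theta_i$. By (18), $D\Theta_i=U_i$ and $DU_i=-\mathcal M\cdot\mathbf t(\Theta_i)$, up to $O(e^{-K})$. Integrating by parts,

$$\frac{d\mathcal I_{ij}}{dt}=\oint\big(DU_i\,\partial_j\Theta_i-\partial_jU_i\,D\Theta_i\big)=\oint\partial_j\mathcal M\cdot\mathbf n(\Theta_i)+O(e^{-K}).\tag{20}$$

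First take the short window, with all particles in $S$, so that $\mathbf r=0$. The element $\mathcal M-\langle\mathbf n(\Theta)\rangle$ of $\mathcal A$ has bounded norm and is $O(e^{-K})$ along $\phi=\Omega t$. By (19) with $x=0$, it is $O(\varepsilon^{-C}e^{-K})$ for all real $\phi$ and $|t|\le1$. The particle average of (20) is therefore $\oint\partial_j\mathcal M\cdot\mathcal M=0$, up to an error of that size.

For $0\le t_0\le\varepsilon$, the frequencies at $z(t_0)$ differ from those at $z$ by $O(\varepsilon^2)$. Hence (19) and Parseval's identity give $\varepsilon^2J_\pm(z(t_0))=\langle\mathcal I_{i\pm}(t_0)\rangle$, with the same kind of error. The phases in (19) cancel in (11), and the change of origin in $\vartheta_i$ affects only the mode $k=0$, which does not contribute. We conclude that

$$|J(z(\varepsilon))-J(z)|\le\varepsilon^{-C}e^{-K}\qquad(z\in\mathcal G).\tag{21}$$

Next take the long window. Assume that at most $N\eta$ particles have $|p_i|>1/L_2$, and put all the others in $S$. Then $|\mathbf r|\le C\eta$. For a probe $i$, define

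$$\mathcal K_i(z)=p_i^{[0]}+\sum_{|k|\le K}\mathrm ik_3\,(\vartheta_i-\sigma t)^{[k]}\,\overline{p_i^{[k]}}.$$

By (18) and (19), $\mathcal K_i(z(t_0))=\mathcal I_{i3}(t_0)+O(\varepsilon^{-C}\eta)$ for $0\le t_0\le\varepsilon$. The main term of (20) vanishes for $j=3$, because $\mathcal M$ does not depend on $\phi_3$. Moreover $\mathcal I_{i3}=p_i(0)+\oint Q_i(1+\partial_3\Xi_i)$. Thus

$$|\mathcal K_i(z(\varepsilon))-\mathcal K_i(z)|\le\varepsilon^{-C}\eta,\qquad |\mathcal K_i(z)-p_i|\le C\varepsilon L_2=o(1/L_2).\tag{22}$$

These estimates make the strip $|p_i-\sigma|\le1/L_2$ a barrier, as long as fast particles are exponentially rare. The symmetry $z\to-z$ gives a second barrier around $-\sigma$.

Two further properties of $J$ are needed. The first is

$$|J-J^0|\le C\varepsilon L_1^3\ln K\qquad\text{on }\mathcal G.\tag{23}$$

To prove it, use (15) with all particles in $S$ and $|t|\le L_1$. Since $\langle p^2\rangle\le C\varepsilon^2$, we have $|\mathbf F|\le C\varepsilon^2L_1$. Therefore $(\mathbf M,\dot{\mathbf M})$ differs by $O(\varepsilon^2L_1^2)$ from the solution $(\mathbf M^0,\dot{\mathbf M}^0)$ of $\ddot{\mathbf M}^0+G_0\mathbf M^0=0$ with the same initial data. Also

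$$\frac d{dt}\big(p_i-\mathbf t_i\cdot G_0^{-1}\dot{\mathbf M}\big)=p_i\,\mathbf n_i\cdot G_0^{-1}\dot{\mathbf M}-\mathbf t_i\cdot G_0^{-1}\mathbf F.$$

Integration gives, with errors measured in the norm $\langle(\cdot)^2\rangle^{1/2}$,

$$p_i=\varepsilon w_i(0)+\mathbf t_i(0)\cdot G_0^{-1}\dot{\mathbf M}^0(t)+O(\varepsilon^2L_1^2),$$

$$\vartheta_i=\varepsilon w_i(0)t+\mathbf t_i(0)\cdot G_0^{-1}[\mathbf M^0(t)-\mathbf M^0(0)]+O(\varepsilon^2L_1^3).$$

The oscillating explicit terms have size $O(\varepsilon)$ and contain only the modes $|k|=1$. By (19) and $\langle\mathbf t(0)\otimes\mathbf t(0)\rangle=G_0$, their contribution to (11) is $J^0$, up to an exponentially small error. The cross terms contribute $O(\varepsilon L_1^3\ln K)$. The products of errors contribute $O(\varepsilon^2L_1^5K^3\ln^2K)$, which is smaller. This proves (23).

The second property is that one particle has little influence on $J$. If $z,z'\in\mathcal G$ differ only in $p_i$, then

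$$N|J(z)-J(z')|\le C\varepsilon^{-1}L_1^2\ln K=o(R^2),\qquad R\equiv\frac1{\varepsilon L_2}.\tag{24}$$

Indeed, apply (16) in the short window, with $S$ containing all particles but $i$. The two trajectories have the same $g$. Their initial data differ by $O(1/(N\varepsilon L_1))$, and $|\mathbf r|\le C/(NL_1^2)$ for both. By Gronwall's inequality, for $l\ne i$ the functions $p_l$ differ by $O(1/N)$ and the functions $\vartheta_l$ by $O(L_1/N)$. Their filtered coefficients differ by at most $C\ln K$ times these amounts. On the other hand, the expansion with all particles in $S$ gives, for every $l$,

$$\sum_{|k|\le K}|k|\,|\vartheta_l^{[k]}|\le C\varepsilon L_1^2,\qquad \sum_{|k|\le K}|k|\,|p_l^{[k]}|\le C\varepsilon L_1.$$

The particles $l\ne i$ thus change $\varepsilon^2J$ by $O(\varepsilon L_1^2\ln K/N)$. Particle $i$ itself contributes $O(\varepsilon^2L_1^3/N)$, which is smaller. With (8), this proves (24).

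We turn to statistical mechanics, and show that the states which threaten these estimates are rare under $\nu$. Put $\rho=\delta^2/\ln K$. By (8) and (23), $|J-J^0|=o(\rho)$ and $N\rho^2\to\infty$. Powers of $N$, $\varepsilon$ and $\rho$ can be absorbed in factors $e^{CN\rho}$.

At fixed angles, the two vectors of $\mathbb R^N$ with components $t_{i,\pm}/\omega_\pm$ are orthonormal for $\langle\cdot\rangle$. The vector $p/\varepsilon$ has coordinates $\varphi_\pm=\dot M_\pm/(\varepsilon\omega_\pm)$ along them, and $w$ is its projection on their orthogonal complement. Removing a constant from $Z$, we can write

$$Z\,d\nu=\mathbf 1_{\mathcal G}\,e^{-NW}d\theta\,d\gamma(w)\,d\varphi_+d\varphi_-.$$

Here $d\theta$ is the uniform probability, and $\gamma$ is the law of the projection of a vector $v$ of independent centered Gaussians of variance $1/\beta$. The variables $\varphi_\pm$ are bounded on $\mathcal G$. Since $\omega_\pm\le1$, the function $W=\beta\omega\cdot J^0+(\beta+1)|J-P|$ satisfies

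$$|J^0-P|-\rho\le W-\beta V(m)\le C|J^0-P|+\rho.\tag{25}$$

We claim that

$$Z\ge\exp[-N\Phi(m_*)-CN\rho].\tag{26}$$

To select the angles, draw them independently with density proportional to $e^{\kappa\cos2\theta}$, for which the mean of $e^{2\mathrm i\theta}$ is $m_*$. Split them into two equal groups, leaving out three if $N$ is odd. By Chebyshev's inequality, the value of $M_2$ in a group is within $\rho$ of $m_*$ with probability at least $1/2$. Hence there is a square of side $\varepsilon\rho$ such that, with probability at least $c(\varepsilon\rho)^2$, this event occurs and the magnetization of the group lies in the square.

By the symmetry $\theta\to\theta+\pi$, the second group has the same probability of doing so for the opposite square. The three remaining angles, if any, are within $\varepsilon\rho$ of an equilateral triple with probability at least $c(\varepsilon\rho)^3$. Returning to $d\theta$, we obtain a set of measure at least $e^{-N\Sigma(m_*)-CN\rho}$ on which

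$$|M_2-m_*|\le C\rho,\qquad |\mathbf M|\le C\varepsilon\rho.$$

Now take $\varphi_\pm$ within $\rho$ of $\sqrt{2\omega_\pm(m_*)P_\pm}$, so that $|J^0-P|\le C\rho$. Finally require $\max|v_i|\le R$ and $\langle v^2\rangle\le2/\beta$. With $\pi_0=e^{-\beta R^2/3}$, Markov's inequality, conditional on the first requirement, shows that this has probability at least $\frac12(1-\pi_0)^N\ge e^{-N\rho}$. All these states have $|p_i|/\varepsilon\le R+C$, and by (4) they belong to $\mathcal G$. The upper bound in (25) gives (26).

Let $\mathcal B_1\subset\mathcal G$ be the set where at least one of the following holds:

$$|m-m_*|>\delta/2,\qquad |J^0-P|>\delta,\qquad \Big|\langle u(\theta-\psi,w)\rangle-\int uf_*\Big|>C_1\delta.$$

For a large enough constant $C_1$,

$$\nu(\mathcal B_1)\le e^{-cN\delta^2}.\tag{27}$$

For the first two events, apply Chernoff's bound in $O(1/\rho)$ equally spaced directions. For $m'$ near $m_*$, it bounds the $d\theta$-measure of $\{m\ge m'\}$ by $e^{-N\Sigma(m')+CN\rho}$. Together with (25) and (26), this gives

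$$\nu\big(m'\le m\le m'+\rho,\ |J^0-P|\ge s\big)\le\exp\big(-N[\Phi(m')-\Phi(m_*)+s-C\rho]\big).$$

We sum over intervals of length $\rho$, and use $\Phi''(m_*)>0$ and $\rho=o(\delta^2)$.

For the third event, choose a grid of angles $\psi'$ with spacing $\delta$. On $\mathcal G\cap\{|\psi-\psi'|\le\delta\}$,

$$\beta V(m)=\beta V(m_*)+\kappa m_*-\kappa\langle\cos2(\theta-\psi')\rangle+O(\delta^2).$$

On this set, the law of $(\theta,w)$ under $\nu$ is therefore at most $e^{CN\delta^2}$ times its law when the pairs $(\theta_i-\psi',v_i)$ are independent with density $f_*$. Given $\theta$ and $w$, we have $\langle(v-w)^2\rangle\le\delta^2$ with probability at least $1/2$, since $v-w$ is an independent Gaussian in two dimensions. Hoeffding's inequality bounds the $\nu$-probability of the third event by

$$C\delta^{-1}\exp\big[CN\delta^2-N(C_1-2)^2\delta^2/2\big].$$

This completes the proof of (27).

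The velocity tails require a much finer estimate, which comes from (24). Given all the other variables, $x=p_i/\varepsilon$ ranges under $\nu$ over a symmetric interval, with density proportional to $\exp[-\beta x^2/2+o(R^2)]$. Either this interval lies in $[-R,R]$, or it contains $[-1,1]$. In both cases, the conditional probability of $|p_i|>1/L_2$ is at most $\pi_0$.

Let $\mathcal B_2\subset\mathcal G$ be the set where more than $N\eta$ particles have $|p_i|>1/L_2$, and let $n_0=\lfloor N\eta\rfloor+1$. Since $R^2\ge1/\varepsilon\gg K$, successive conditioning gives

$$\nu(\mathcal B_2)\le\binom N{n_0}\pi_0^{n_0}\le\Big(\frac{e\pi_0}\eta\Big)^{n_0}\le e^{-\beta R^2n_0/4},\qquad \mu\le(1-\pi_0)^{-N}\nu\le e^{N\eta}\nu.\tag{28}$$

We can now follow the trajectory for long times. Let $z_n=z(n\varepsilon)$, for $0\le n\varepsilon\le e^{K/3}$, and note that $e^{K/3}\ge\exp(\varepsilon^{-a})$. Put $\mathcal B=\mathcal B_1\cup\mathcal B_2$. Let $E_n$ be the set of initial conditions for which $z_0,\dots,z_n\in\mathcal G$ and $z_n\in\mathcal B$.

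On $E_n$, energy conservation and (21) give $|\Psi(z_n)-\Psi(z_0)|\le\eta$. Liouville's theorem then implies $\nu(E_n)\le e^{N\eta}\nu(\mathcal B)$. Therefore

$$\mu\Big(\bigcup_nE_n\Big)\le\frac{2e^{K/3}}\varepsilon\,e^{2N\eta}\Big(e^{-cN\delta^2}+e^{-\beta R^2n_0/4}\Big)\le e^{-\varepsilon^{-1/2}-N\eta}.\tag{29}$$

The last step uses $N\delta^2\ge\varepsilon^{-3/5}$, $\eta=o(\delta^2)$, $R^2\ge1/\varepsilon$, $n_0\ge\max(1,N\eta)$ and $a<1/10$.

Take an initial condition in $\mathcal G$, with $\max|p_i|\le1/L_2$, that belongs to no $E_n$. We show by induction that every $z_n$ is in $\mathcal G\setminus\mathcal B$. Suppose this holds up to $n$. In one step $h$ is unchanged, while $m$ and each $p_i$ change by $O(\varepsilon^2)$. So $z_{n+1}$ satisfies the first two conditions of (9).

If it violated the third, some particle would have crossed one of the two barrier strips, say $|p_i-\sigma|\le1/L_2$. There would then be consecutive steps, all inside the strip, over which $p_i$ changes by at least $1/L_2$. At each of them (22) applies, because the state is not in $\mathcal B_2$. The total change of $p_i$ over these steps is thus at most

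$$\varepsilon^{-C}e^{K/3}\eta+o(1/L_2)=o(1/L_2),$$

a contradiction. Hence $z_{n+1}\in\mathcal G$, and $z_{n+1}\notin\mathcal B$ because the initial condition is not in $E_{n+1}$.

Between two steps, the quantities in (13) change by $O(\varepsilon)$. Since $\delta\le\varepsilon^{(1+\tau)a}$, the theorem is proved for $\mu$.

For the bare ensemble, (23) gives $\mu^0\le\exp(CN\varepsilon L_1^3\ln K)\,\mu$. This exponent is always $o(N\delta^2)$. It is also $o(R^2)$ under the stated condition on $b$, because $L_1^3L_2^2\le CL_1^6$. The final bound in (29) is then unchanged, which completes the proof.

It remains to exhibit equilibria satisfying (6). The ratio $\omega_-/\omega_+$ is a diffeomorphism of $m\in(0,1)$ onto $(0,1)$. For almost every $m_*$, the nonresonance condition therefore holds with every $\tau>1$, and any $a<1/10$ is allowed.

For the other two conditions, parametrize $m=I_1(\kappa)/I_0(\kappa)$, so that $m'\equiv dm/d\kappa=1-m/\kappa-m^2$. They read

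$$\kappa=\frac\beta4\Big(\frac{P_-}{\omega_-}-\frac{P_+}{\omega_+}\Big),\qquad \frac1{m'}-\frac{\kappa}{2(1-m)}>\frac{\beta P_+}{4\omega_+(1-m^2)}.\tag{30}$$

The left side of the inequality is positive for all $\kappa>0$. This amounts to

$$\Delta\equiv\kappa m'-2(1-m)=\kappa(1-m^2)-2+m<0.$$

The Turán inequality $I_1^2>I_0I_2$ [16] gives $\kappa(1-m^2)<2m$, which settles the range $m\le2/3$. At a zero of $\Delta$ one finds

$$\frac{d\Delta}{d\kappa}=\frac{(1-m)(4-7m+m^2)}{2-m}.$$

This is negative for $m\ge2/3$, so $\Delta$ cannot have a first zero. Every $m_*\in(0,1)$ is thus a stable equilibrium for $P_+=0$, the case treated in Ref. [3], and for the interval of positive $\beta P_+$ given by (30).

In conclusion, almost every stable equilibrium of the effective Hamiltonian describes a state of the full system that lives longer than any power of the inverse energy. Since the time in (13) does not depend on $N$, the result passes to the Vlasov equation. At fixed $\varepsilon$, choose a non-exceptional initial condition for each $N$. The empirical measures are supported in a fixed compact set, so a subsequence converges. By Dobrushin's stability theorem for smooth mean-field forces [17], the evolved measures converge at each time to a measure solution of the Vlasov equation. Its $m$ and $J^0$ obey the bounds in (13).

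The exponent $1/10$ is unlikely to be optimal, and the constants have not been evaluated. The theorem concerns the persistence of the equilibrium state. It does not prove relaxation to that state from the cold initial conditions used in simulations, nor does it bound the lifetime from above. The mechanism of the proof should nevertheless apply elsewhere: adiabatic invariance keeps fast particles rare, and their rarity maintains the barrier that protects adiabatic invariance. Cold plasmas carrying several Langmuir waves are a natural next case.
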